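\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\dist}{\ensuremath{\textsc{dist}}}
\newcommand{\select}{\ensuremath{\textsc{select}}}
\newcommand{\cross}{\ensuremath{\textsc{cross}}}
\newcommand{\depth}{\ensuremath{\mathrm{depth}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Optimal Shortest Path Reporting in Unweighted Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to preprocess an unweighted, undirected planar graph on $n$ vertices so that an exact shortest path between two query vertices can be listed quickly. With $\ell$ denoting the distance between the two vertices, our results are as follows.
\begin{itemize}
\item A data structure of $O(n)$ words reports a shortest path in $O(1+\ell)$ worst-case time. Both bounds are optimal. They were previously known to be achievable together only when $\ell$ is bounded by a constant.
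\item Reporting reduces to \emph{shortest path selection}, which asks for the distance and for the $i$th vertex of a shortest path. We solve this problem in linear space and $O(1+\ell^{0.97})$ time. The earlier distance oracle with query time bounded in terms of $\ell$ uses $O(n\log n\log\log n)$ space and $O(\ell\log^2\ell\log\log\ell)$ time.
\item The same structure answers short path queries whose length bound is part of the query, and it gives optimal path reporting in map graphs.
\end{itemize}
The construction has one level for each range of distances. Counting bounds for distance patterns let the level for distances up to $L$ use only $O(\log L)$ bits per vertex.
\end{abstract}

\section{Introduction}
In the \emph{shortest path reporting problem} we preprocess a graph $G$ with $n$ vertices so that, given two vertices $u$ and $v$, we can list a shortest path from $u$ to $v$. Throughout, $G$ is planar, undirected, and unweighted, and $\ell$ is the distance from $u$ to $v$. A query needs $\Omega(1+\ell)$ time to write its answer. The data structure needs $\Omega(n)$ words, since it determines $G$ and there are $n^{n-2}$ labeled trees. Either bound is easy to match alone. A table of first edges gives optimal time in $O(n^2)$ space, and breadth-first search gives optimal space with $O(n)$ time.

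Despite three decades of work on planar distance oracles, it was not known whether both bounds can be matched at once. Kowalik and Kurowski~\cite{KK2006} did so for pairs whose distance is at most a fixed constant. Mozes and Sommer~\cite{MS2012} set out to prove that query time proportional to the length of the path is possible in general, as had been observed in experiments. They came within polylogarithmic factors in both time and space. The more recent almost optimal oracles~\cite{CGLMPWW2023,MP2026} use superlinear space, and their query time grows with $n$ even when $\ell$ is small.

We settle the question for unweighted, undirected planar graphs.
\begin{itemize}
\item We report shortest paths in $O(1+\ell)$ time using $O(n)$ space, for all pairs of vertices and with no assumption on the degrees.
\item To do so, we show that a single vertex in the middle of a shortest path can be found in time polynomially smaller than $\ell$, still in linear space.
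\item We derive corresponding bounds for short path queries and for map graphs.
\end{itemize}

\subsection{Shortest Path Selection}
Write $d(u,v)$ for the distance in $G$. A vertex $w$ is at \emph{position $i$ between $u$ and $v$} if $d(u,w)=i$ and $d(w,v)=d(u,v)-i$. The \emph{shortest path selection problem} is to support two queries:
\begin{itemize}
\item $\dist(u,v)$: return $d(u,v)$.
\item $\select(u,v,i)$: for $0\le i\le d(u,v)$, return any vertex at position $i$ between $u$ and $v$.
\end{itemize}
We work on a word RAM with words of $\Theta(\log n)$ bits and the usual arithmetic and bitwise operations. Space is counted in words unless bits are mentioned. All query times are worst case, and all our structures can be built deterministically in polynomial time. We take $G$ to be simple and connected; otherwise each vertex records its component and the components are treated separately.

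A natural way to handle distances up to $L$ is to cut a breadth-first search tree into overlapping bands of $O(L)$ layers~\cite{Baker1994,Eppstein1999,Thorup2004,MS2012}. Each band is split recursively by separators of $O(L)$ vertices, and a query scans a separator for a vertex on the shortest path. This approach has two weaknesses. The distances to the separators take superlinear space, and this cost is paid again for every value of $L$. Moreover, a scan takes $\Theta(L)$ time, so listing a path by repeated halving would take $\Theta(\ell\log\ell)$ time even if every scan found a midpoint. Our first theorem removes both weaknesses.

\begin{theorem}\label{thm:select}
For an unweighted, undirected planar graph with $n$ vertices, shortest path selection can be solved in $O(n)$ space and $O(1+\ell^{0.97})$ query time, where $\ell$ is the distance between the query vertices. If $\ell\le\log^{1/3}n$, the query time is $O(1)$.
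\end{theorem}

We have not optimized the exponent. What matters is that it is less than $1$, for two reasons. It makes repeated halving run in linear time. It also lets the thresholds $L$ grow doubly exponentially, so that $O(n\log L)$ bits for each threshold add up to $O(n)$ words.

The heart of the proof is a structure for graphs whose size is polynomial in $L$. It rests on the recent theorem of Fredslund-Hansen, Mozes, and Weimann~\cite{FMW2026} that a face of length $k$ has $O(k^2)$ distance patterns, which improved the cubic bound of Li and Parter~\cite{LP2019}. We store distances to separators only for a slightly sublinear set of vertices, share equal subpatterns among these vertices, and scan a separator one block at a time by table lookup. The quadratic bound makes all this fit in linear space for subgraphs down to a size slightly below $L^2$. That is just small enough for the known linear-space oracles~\cite{MS2012,Nussbaum2011} to take over in time polynomially smaller than $L$. Tables indexed by patterns were used by Fredslund-Hansen, Mozes, and Wulff-Nilsen~\cite{FMW2021}, and binary trees of subpatterns by Mozes, Wallheimer, and Weimann~\cite{MWW2022}. Abboud et al.~\cite{AGMW2018} showed by other means that distances among few vertices of an unweighted planar graph can be compressed.

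Reducing general graphs to graphs of polynomial size in $L$ causes overheads that depend on $n$. We answer very short queries with a separate constant-time structure, and all other queries are long enough to pay for the overheads. This is a form of Chazelle's filtering search~\cite{Chazelle1986}. Bille and G{\o}rtz~\cite{BG2014} use such a threshold on the length of the query to remove an additive term in string indexing.

\subsection{Applications}
We apply Theorem~\ref{thm:select} to three problems.
\begin{itemize}
\item \emph{Shortest path reporting:} Given $u$ and $v$, list a shortest path from $u$ to $v$.
\item \emph{Short path queries:} Given $u$, $v$, and an integer $k\ge0$, decide whether $d(u,v)\le k$.
\item \emph{Shortest path reporting in map graphs:} A map graph is given by a planar bipartite graph, called its \emph{witness}. Its vertices form one side of the witness, and two of them are adjacent if they have a common neighbor in the witness. A map graph with $n$ vertices may have $\Theta(n^2)$ edges, but it has a witness of size $O(n)$~\cite{CGP2002}. The query asks for a shortest path in the map graph.
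\end{itemize}

\paragraph{Previous results}
Short path queries go back to Eppstein~\cite{Eppstein1999}. For every constant $k$ chosen before preprocessing, Kowalik and Kurowski~\cite{KK2006} answer them, and return the path, in $O(n)$ space and $O(1)$ time.

For unrestricted distances the known bounds are usually stated for $\dist$ queries. Mozes and Sommer~\cite{MS2012} use $O(n\log n\log\log n)$ space and $O(\min\{\ell\log^2\ell\log\log\ell,\sqrt n\log^2n\})$ time. In linear space the best query time is $O(n^{1/2+\varepsilon})$, due to the same authors and to Nussbaum~\cite{Nussbaum2011}. Charalampopoulos et al.~\cite{CGLMPWW2023} achieve either $n^{1+o(1)}$ space and $\log^{2+o(1)}n$ time, or $n\log^{2+o(1)}n$ space and $n^{o(1)}$ time. Mozes and Prigan~\cite{MP2026} attain the first of these trade-offs with almost linear preprocessing. For unweighted, undirected planar graphs, constant query time is possible in $O(n^{3/2+\varepsilon})$ space~\cite{FMW2021,FMW2026}. For the same graphs, labels of $n^{1/3}\log^{O(1)}n$ bits per vertex determine the distance~\cite{AJ2026,RA2026} and the first edge of a shortest path~\cite{RA2026}.

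\paragraph{Our results}
Each of the three problems reduces to shortest path selection, with the following outcome.

\begin{theorem}\label{thm:app}
Let $n$ be the number of vertices and $\ell$ the distance between the query vertices. There are data structures of $O(n)$ words that support
\begin{enumerate}[(i)]
\item shortest path reporting in unweighted, undirected planar graphs in $O(1+\ell)$ time,
\item short path queries in such graphs in $O(1+\min\{k,\ell\}^{0.97})$ time, and
\item shortest path reporting in map graphs, given with a witness of size $O(n)$, in $O(1+\ell)$ time.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) are optimal in both time and space. To our knowledge, the query time in (i) was not known even with $n\log^{O(1)}n$ space. On the other hand, the oracles of~\cite{MS2012,Nussbaum2011,CGLMPWW2023,MP2026} allow edge lengths and directions, and several of them have almost linear preprocessing time. We do not obtain these features.

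\section{Basic Concepts}\label{sec:basic}
We write $d_H$ for distances in a graph $H$ and $|H|$ for its number of vertices. A node of a rooted tree counts as its own ancestor. In the \emph{$L$-bounded} selection problem, $\dist(u,v)$ returns $\infty$ when the distance exceeds $L$, and $\select$ is only called on pairs at distance at most $L$.

We often use the following consequence of the triangle inequality. Suppose that $u,u',v',v$ appear in this order on a shortest path, and let $H$ be a subgraph with $d_H(u',v')=d(u',v')$. Then a vertex at position $i$ between $u'$ and $v'$ in $H$ is at position $d(u,u')+i$ between $u$ and $v$.

\subsection{Separators and Hubs}
A \emph{root path} in a rooted tree is a path that starts at the root.

\begin{lemma}[Lipton and Tarjan~\cite{LT1979}, see also~\cite{Thorup2004}]\label{lem:sep}
Let $H$ be a planar graph with a rooted spanning tree and let $U\subseteq V(H)$ be nonempty. There is a partition $(A,B,S)$ of $V(H)$ such that $S$ is the vertex set of two root paths, no edge joins $A$ and $B$, and each of $A$ and $B$ contains at most $2|U|/3$ vertices of $U$.
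\end{lemma}

Fix a breadth-first search tree of a connected planar graph $H$, and let $\depth(v)$ be the depth of $v$ in it. The \emph{separator hierarchy} of $H$ is the following binary tree. Each node $h$ has a vertex set $U$, which is $V(H)$ at the root. We apply Lemma~\ref{lem:sep} to $H$ and $U$ and put $S(h)=S$. We call $h$ the \emph{home} of the vertices in $U\cap S$, and we create a child for each of $U\cap A$ and $U\cap B$ that is nonempty. The hierarchy has height $O(\log|H|)$. It has $O(|H|)$ nodes, because every node is a home or has two children.

The \emph{$L$-hubs} of $v$ are the vertices within distance $L$ of $v$ that lie in $S(h)$ for some ancestor $h$ of the home of $v$.

\begin{lemma}\label{lem:hubs}
If $h$ is the nearest common ancestor of the homes of $u$ and $v$, then every path from $u$ to $v$ meets $S(h)$. In particular, every such path of length at most $L$ contains a common $L$-hub of $u$ and $v$. Each vertex has $O(L\log|H|)$ $L$-hubs.
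\end{lemma}
\begin{proof}
At $h$, either one of $u$ and $v$ lies in $S$, or one lies in $A$ and the other in $B$. This proves the first two claims. A root path has at most one vertex of each depth, so at most $2L+1$ of its vertices are within distance $L$ of a given vertex.
\end{proof}

\subsection{Divisions}
An \emph{$r$-division} of a triangulated plane graph with $N$ vertices partitions the edges into $O(\lceil N/r\rceil)$ subgraphs, called \emph{pieces}, of $O(r)$ vertices each. A vertex is a \emph{boundary vertex} if it lies in more than one piece. The set $\partial P$ of boundary vertices of a piece $P$ must have size $O(\sqrt r)$ and lie on $O(1)$ faces of $P$. For $r\ge N$ we use the whole graph as the only piece. A division of an arbitrary planar graph means a division of a triangulation on the same vertex set.

\begin{lemma}[{\cite{Frederickson1987,KMS2013}, see \cite[Sections 2.1 and 3]{MS2012}}]\label{lem:div}
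For every sequence $(r_j)$ with $r_{j+1}\ge2r_j$ whose first term exceeds a suitable constant, there are $r_j$-divisions such that each piece of the $r_{j+1}$-division is the union of $O(r_{j+1}/r_j)$ pieces of the $r_j$-division, called its children.
\end{lemma}

If the edges have nonnegative lengths, the \emph{dense distance graph} of a piece $P$ is the complete graph on $\partial P$ in which the edge $xy$ has length $d_P(x,y)$.

\begin{lemma}[{Fakcharoenphol and Rao~\cite{FR2006}, see \cite[Section 2.3]{MS2012}}]\label{lem:FR}
The dense distance graph of each piece $P$ can be stored using $O(|\partial P|^2)$ lengths and indices such that the following holds. Given pieces whose boundary sizes sum to $b$, and $b'$ further edges, a shortest path between two vertices in the union of these dense distance graphs and edges can be found in $O((b+b')\log^2N)$ time.
\end{lemma}

The next lemma is the linear-space oracle of Mozes and Sommer~\cite{MS2012} and Nussbaum~\cite{Nussbaum2011}. We repeat the construction to check that it supports $\select$.

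\begin{lemma}\label{lem:sqrt}
For every constant $\varepsilon>0$, shortest path selection in a connected planar graph with $N$ vertices can be solved in $O(N\log N)$ bits and $O(N^{1/2+\varepsilon})$ query time.
\end{lemma}
\begin{proof}
Triangulate the graph with edges of length $N$, which no shortest path uses. Fix an integer $c\ge2$ with $1/c<\varepsilon$, and apply Lemma~\ref{lem:div} with $r_j=N^{j/c}$ for $j=1,\dots,c$. We store the lowest pieces explicitly, and we store every dense distance graph as in Lemma~\ref{lem:FR}. For each vertex of each piece above the lowest level, we store a child that contains it. This is $O(N)$ integers of $O(\log N)$ bits per level.

Suppose that $u$ and $v$ lie in a piece $P$, initially the whole graph. Descend from $P$ to lowest pieces $P_u\ni u$ and $P_v\ni v$. These pieces and the children hanging off the two descent paths partition the edges of $P$, and they share only boundary vertices. Replacing each hanging child by its dense distance graph therefore preserves $d_P(u,v)$. There are $O(N^{1/c})$ hanging children, each with $O(\sqrt N)$ boundary vertices. So Lemma~\ref{lem:FR} finds a shortest path in the resulting graph in $O(N^{1/2+1/c}\log^2N)$ time. This answers $\dist$.

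For $\select$, we return the vertex at distance $i$ along this path if there is one. Otherwise position $i$ falls strictly inside an edge $xy$ of the dense distance graph of a lower piece $P'$. We then recurse on $x$ and $y$ in $P'$ with index $i-d_P(u,x)$. There are at most $c$ rounds.
\end{proof}

\subsection{Patterns and Profiles}
The \emph{pattern} of a vertex $v$ on a sequence $q_1,\dots,q_k$ of vertices of $H$ is the function $q_i\mapsto d_H(v,q_i)-d_H(v,q_1)$. Fredslund-Hansen, Mozes, and Weimann~\cite[Theorem 1]{FMW2026} proved that the vertices of a connected, unweighted, undirected plane graph have $O(k^2)$ distinct patterns on a facial walk of length $k$. We need the same bound for paths.

\begin{lemma}\label{lem:patterns}
The vertices of a connected planar graph $H$ have $O(k^2)$ distinct patterns on any simple path $Q$ with $k$ vertices.
\end{lemma}
\begin{proof}
For $k\le2$ there are at most three patterns. Otherwise, cut an embedding of $H$ open along $Q$ by doubling the edges and inner vertices of $Q$. The result is a connected plane graph $H'$ with a new face bounded by a cycle $F$ of length $2k-2$. For $c\in F$, let $\bar c$ be the vertex of $Q$ from which $c$ arose. For a vertex $v$ of $H$, let $v'$ be a copy of $v$ in $H'$. For every $q\in Q$,
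\[
d_H(v,q)=\min_{c\in F}\bigl(d_{H'}(v',c)+d_H(\bar c,q)\bigr).
\]
Indeed, every term is the length of a walk in $H$, and the part of a shortest path from $v$ to $q$ up to its first vertex on $Q$ survives in $H'$. Hence the pattern of $v'$ on $F$ determines the pattern of $v$ on $Q$, and the bound for faces applies.
\end{proof}

The \emph{$L$-profile} of $v$ on a vertex set $A$ maps each $a\in A$ to $d_H(v,a)$ if this distance is at most $L$, and to $\infty$ otherwise.

\begin{lemma}[{Joret and Rambaud~\cite[Theorem 2]{JR2024}}]\label{lem:profiles}
For every nonempty vertex set $A$ of a planar graph and every $L\ge1$, the vertices of the graph have $O(L^4|A|)$ distinct $L$-profiles on $A$.
\end{lemma}

\section{Selection in Small Graphs}\label{sec:small}
This section treats graphs whose size is polynomial in the distances of interest. We begin with graphs of small radius and drop that assumption in Section~\ref{sec:bands}.

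\begin{lemma}\label{lem:core}
Fix a constant $C$. Let $H$ be a planar graph with $N\le D^C$ vertices and a rooted spanning tree $T$ of depth at most $D$. Shortest path selection in $H$ can be solved in $O(N\log D)$ bits and $O(D^{0.96})$ query time.
\end{lemma}

We may assume that $D$ exceeds a large constant. Every stored value is an integer of $O(\log D)$ bits, which we call a \emph{cell}, and our goal is to use $O(N)$ cells. The parameters are
\[
s=\lceil D^{0.09}\rceil,\qquad t=\lceil D^{0.225}\rceil,\qquad M=\lceil D^{1.915}\rceil .
\]
With $\varepsilon=0.001$, Lemma~\ref{lem:sqrt} answers queries on graphs of at most $M$ vertices in $O(M^{0.501})=O(D^{0.9595})$ time. So we also assume that $N>M$.

\subsection{The Data Structure}
\paragraph{Decomposition}
We build a binary \emph{decomposition tree}. Each node $\nu$ has an induced subgraph $H_\nu$ of $H$ that is closed under taking parents in $T$. Thus $H_\nu$ has a spanning tree of depth at most $D$. We abbreviate $d_{H_\nu}$ to $d_\nu$. The graph at the root is $H$, and $\nu$ is a leaf if $|H_\nu|\le M$. Otherwise Lemma~\ref{lem:sep} with $U=V(H_\nu)$ gives a partition $(A_\nu,B_\nu,S_\nu)$ with $|S_\nu|\le2D+1$. The two children get the subgraphs induced by $A_\nu\cup S_\nu$ and $B_\nu\cup S_\nu$. These are again closed under taking parents, because $S_\nu$ is closed and no edge joins $A_\nu$ and $B_\nu$.

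A child of $\nu$ has at least $|H_\nu|/3$ vertices and at most $2|H_\nu|/3+2D+1\le3|H_\nu|/4$. Hence the height is $O(\log D)$, and each leaf has more than $M/3$ vertices. A split duplicates only the vertices of its separator. So if there are $m$ leaves, their total size is at least $mM/3$ and at most $N+m(2D+1)$. It follows that $m=O(N/M)$ and that the leaves have total size $O(N)$.

\paragraph{Terminals}
Independently of the decomposition, take an $s^2$-division of $H$. We call its boundary vertices \emph{terminals}. Let $X$ be the set of terminals and let $X_\nu=X\cap V(H_\nu)$. For the nodes $\nu$ of any one depth,
\begin{equation}\label{eq:terminals}
\sum_\nu|X_\nu|\le|X|+m(2D+1)=O(N/s).
\end{equation}

\paragraph{Segments}
Let $Q$ be one of the two root paths that form $S_\nu$. Cut $Q$ into \emph{blocks} of $t$ consecutive vertices, where the last block may be shorter. The blocks are the \emph{segments} of height $0$. We form the segments of height $h+1$ by joining consecutive pairs of segments of height $h$, with a last unpaired segment carried up alone. We stop when $Q$ is a single segment. Patterns on these segments are taken with respect to $d_\nu$.

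\medskip
We store four things.
\begin{itemize}
\item The graph $H$ with its terminals marked, and the decomposition tree with its leaves numbered from left to right. Each node stores its interval of leaves. Each vertex stores the sorted list of leaves that contain it. Each internal node stores its two root paths and a sorted list that maps their vertices to their positions.
\item For each leaf $\nu$, the structure of Lemma~\ref{lem:sqrt} for $H_\nu$.
\item For each segment at each internal node $\nu$, one \emph{record} for every distinct pattern that a terminal of $X_\nu$ has on the segment. The record for a block lists the pattern. A record for a higher segment points to the records of the patterns that it induces on the child segments, and it stores its value at the first vertex of each child segment. A sorted list gives, for every $x\in X_\nu$ and each of the two paths $Q$, the record of $x$ on $Q$ and the distance in $H_\nu$ from $x$ to the first vertex of $Q$.
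\item For each block, a \emph{table} indexed by ordered pairs $(p,p')$ of its recorded patterns. The entry lists all vertices $w$ of the block that minimize $p(w)+p'(w)$, sorted by $p(w)$.
\end{itemize}

Since $V(H_\nu)$ is the union of the vertex sets of the leaves below $\nu$, binary search decides membership in $H_\nu$, $A_\nu$, $B_\nu$, and $S_\nu$ in $O(\log D)$ time. Given $x\in X_\nu$ and a block, we can walk down the records in $O(\log D)$ time to find the record of $x$ on the block and the distance from $x$ to its first vertex. In particular, $d_\nu(x,w)$ is available in $O(\log D)$ time for all $x\in X_\nu$ and $w\in S_\nu$.

We now count cells. The first two items take $O(N+mD)=O(N)$ cells. By Lemma~\ref{lem:patterns} a block has $O(t^2)$ records, so its records and its table take $O(t^5)$ cells. A node has $O(D/t)$ blocks, which together take $O(Dt^4)=O(D^{1.9})=O(M)$ cells. Over all nodes this is $O(N)$. By~\eqref{eq:terminals}, the lists of terminals take $O((N/s)\log D)=O(N)$ cells.

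The records of the higher segments remain, at $O(1)$ cells each. Fix a node $\nu$ and a height $h$, and let $k=2^ht$, so that $k=O(D)$. There are $O(D/k)$ segments of this height, each with at most $k$ vertices. By Lemma~\ref{lem:patterns}, the number of their records is
\[
O\Bigl(\frac Dk\cdot\min\{k^2,|X_\nu|\}\Bigr)=O\bigl(D\sqrt{|X_\nu|}\bigr),
\]
where we bounded the minimum by the geometric mean. There are at most $m$ nodes of any one depth. The Cauchy--Schwarz inequality and~\eqref{eq:terminals} bound the sum over these nodes by
\[
O\bigl(D\sqrt{m\cdot N/s}\bigr)=O\bigl(ND/\sqrt{Ms}\bigr)=O(ND^{-0.0025}).
\]
There are $O(\log D)$ heights and $O(\log D)$ depths, so these records also fit in $O(N)$ cells.

\subsection{Separator Queries}
For an internal node $\nu$ and vertices $u,v$ of $H_\nu$, define
\[
\mu=\min_{w\in S_\nu}\bigl(d_\nu(u,w)+d_\nu(w,v)\bigr),
\]
and let $W$ be the set of vertices of $S_\nu$ that attain the minimum. The query $\cross(\nu,u,v,i)$ returns $\mu$ and up to two vertices of $W$, along with their distances from $u$. The first maximizes $d_\nu(u,w)$ subject to $d_\nu(u,w)\le i$, and the second minimizes $d_\nu(u,w)$ subject to $d_\nu(u,w)>i$. Either may fail to exist.

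We first pass from $u$ to nearby terminals. If $u\in X$, let $K(u)=\emptyset$ and $\Gamma(u)=\{u\}$. Otherwise let $K(u)$ be the vertex set of the component of $H_\nu-X_\nu$ that contains $u$, and let $\Gamma(u)$ be the set of terminals of $X_\nu$ adjacent to $K(u)$. The set $K(u)$ is connected and has no boundary vertex, so all edges of $H$ incident to it lie in one piece. Hence there are $O(s^2)$ such edges, and $|\Gamma(u)|=O(s)$.

We run a breadth-first search from $u$ in $H_\nu$ that does not continue from terminals. In $O(s^2\log D)$ time it finds, for every $w\in K(u)\cup\Gamma(u)$, the length $a(u,w)$ of a shortest path from $u$ to $w$ whose vertices other than $w$ lie in $K(u)$. For all other $w$, put $a(u,w)=\infty$. A shortest path from $u$ either stays in $K(u)$ or has a first terminal, which lies in $\Gamma(u)$. Therefore
\begin{equation}\label{eq:gate}
d_\nu(u,w)=\min\Bigl\{a(u,w),\ \min_{x\in\Gamma(u)}\bigl(a(u,x)+d_\nu(x,w)\bigr)\Bigr\},
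\end{equation}
and for $w\notin K(u)$ the second term attains the minimum. We do the same for $v$.

Next we generate \emph{candidates} $(w,\alpha,\beta)$ with $w\in S_\nu$ in two ways.
\begin{enumerate}[(a)]
\item For each $w\in S_\nu\cap(K(u)\cup K(v))$, compute $\alpha=d_\nu(u,w)$ and $\beta=d_\nu(v,w)$ by~\eqref{eq:gate}.
\item For each $x\in\Gamma(u)$, each $y\in\Gamma(v)$, and each block, fetch the table entry for the patterns of $x$ and $y$. For $w$ in the block, write
\[
\alpha(w)=a(u,x)+d_\nu(x,w),\qquad\beta(w)=a(v,y)+d_\nu(y,w).
\]
These functions differ from the two patterns by constants. So the entry lists the minimizers of $\alpha+\beta$ in the block, sorted by $\alpha$. Use binary search to find the last listed $w$ with $\alpha(w)\le i$ and the first with $\alpha(w)>i$. For each that exists, generate $(w,\alpha(w),\beta(w))$.
\end{enumerate}
We keep the candidates with the smallest value of $\alpha+\beta$ and return this value. Among them we return one with the largest $\alpha\le i$ and one with the smallest $\alpha>i$.

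To see that this is correct, call a candidate \emph{tight} if $\alpha+\beta=\mu$. In every candidate, $\alpha$ and $\beta$ are lengths of walks in $H_\nu$ from $u$ and from $v$ to $w$. Thus $\alpha+\beta\ge\mu$, and a tight candidate has $w\in W$ and $\alpha=d_\nu(u,w)$.

Conversely, let $w\in W$. If $w\in K(u)\cup K(v)$, then (a) generates a tight candidate for $w$. Otherwise choose $x$ and $y$ that attain~\eqref{eq:gate} for $u$ and for $v$. For this pair we have $\alpha(w)=d_\nu(u,w)$ and $\alpha(w)+\beta(w)=\mu$. So $w$ appears in the table entry of its block, and every vertex in that entry has $\alpha+\beta=\mu$. If $d_\nu(u,w)\le i$, then (b) generates a tight candidate with $d_\nu(u,w)\le\alpha\le i$. If $d_\nu(u,w)>i$, it generates one with $i<\alpha\le d_\nu(u,w)$. Hence all parts of the answer are correct.

Step (a) takes $O(s^3\log D)$ time and step (b) takes $O(s^2(D/t)\log D)$ time. A $\cross$ query therefore takes $O(D^{0.955}\log D)$ time.

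\subsection{Distance and Selection Queries}
We answer both queries in every graph $H_\nu$. At a leaf we use Lemma~\ref{lem:sqrt}, so let $\nu$ be internal.

To find $d_\nu(u,v)$, we compute $\mu$ with a $\cross$ query. Suppose that $u$ and $v$ both lie in $A_\nu$ or both lie in $B_\nu$. A shortest path then meets $S_\nu$ or stays on that side, so we return the minimum of $\mu$ and the distance in the corresponding child, found recursively. In all other cases every path from $u$ to $v$ meets $S_\nu$, and we return $\mu$. The recursion visits $O(\log D)$ nodes and at most one leaf, so it takes $O(D^{0.9595})$ time.

Now consider $\select(u,v,i)$ in $H_\nu$. We may assume that $0<i<d_\nu(u,v)$. Let $I(u,v)$ be the set of vertices of $S_\nu$ that lie on a shortest path from $u$ to $v$ in $H_\nu$. This set equals $W$ if $\mu=d_\nu(u,v)$, and it is empty otherwise. So each of the following two steps needs one distance query and one $\cross$ query.
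\begin{enumerate}
\item Choose $u'\in I(u,v)\cup\{u\}$ that maximizes $d_\nu(u,u')$ subject to $d_\nu(u,u')\le i$. Put $i'=i-d_\nu(u,u')$. If $i'=0$, return $u'$.
\item Choose $v'\in I(u',v)\cup\{v\}$ with the smallest positive value of $d_\nu(u',v')$.
\end{enumerate}
The vertices $u,u',v',v$ appear in this order on a shortest path. We claim that $i'<d_\nu(u',v')$. If $v'=v$, this holds because $i<d_\nu(u,v)$. Otherwise $v'$ belongs to $I(u,v)$ and is farther from $u$ than $u'$ is, so $d_\nu(u,v')>i$ by the choice of $u'$.

No shortest path from $u'$ to $v'$ has an inner vertex in $S_\nu$, since such a vertex would lie in $I(u',v)$ and contradict the choice of $v'$. The vertices of such a path outside $S_\nu$ are therefore consecutive, so they all lie in $A_\nu$ or all lie in $B_\nu$. Consequently some child $\nu'$ contains $u'$ and $v'$ and satisfies $d_{\nu'}(u',v')=d_\nu(u',v')$. We find it by membership tests and distance queries, and we return the result of $\select(u',v',i')$ in $H_{\nu'}$.

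Each of the $O(\log D)$ rounds takes $O(D^{0.9595})$ time, for a total of $O(D^{0.96})$. This proves Lemma~\ref{lem:core}.

\subsection{Graphs of Large Radius}\label{sec:bands}
The standard band construction~\cite{Baker1994,Eppstein1999} trades the bound on the radius for a bound on the query distance.

\begin{lemma}\label{lem:small}
Fix a constant $C$ and let $L\ge2$. In a planar graph $H$ with $N\le L^C$ vertices, $L$-bounded selection can be solved in $O(N\log L)$ bits and $O(L^{0.96})$ query time.
\end{lemma}
\begin{proof}
Treat each component separately and fix a breadth-first search tree in it. Let $b(v)=\lfloor\depth(v)/L\rfloor$. For each value $b$ that occurs, form a graph $H_b$ as follows. Delete the vertices of depth at least $(b+2)L$, and contract the vertices of depth less than $(b-1)L$, if there are any, into one vertex. The contracted set is connected, so $H_b$ is planar. It has a spanning tree of depth at most $3L$, and we apply Lemma~\ref{lem:core} to it with $D=3L$. Each vertex appears uncontracted in at most three of these graphs, so their total size is $O(N)$. We also store the depth of every vertex and the maps between the vertex names in $H$ and in each $H_b$.

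Let $b=b(u)$. A path in $H$ of length at most $L$ that starts at $u$ has all its depths in $[(b-1)L,(b+2)L)$. In $H_b$, the contracted vertex is at distance more than $L$ from $u$. So $H$ and $H_b$ have the same paths of length at most $L$ that start at $u$. If $v$ is not an uncontracted vertex of $H_b$, we return $\infty$. Otherwise we run the query in $H_b$ and replace a distance above $L$ by $\infty$.
\end{proof}

\section{Selection in General Planar Graphs}\label{sec:general}
We now prove Theorem~\ref{thm:select}. We may assume that $n$ exceeds a large constant. We fix a breadth-first search tree of $G$ and its separator hierarchy. In $O(n)$ words we store the depth and home of every vertex, the depth of every hierarchy node, and a constant-time nearest common ancestor structure~\cite{HT1984}. The sets $S(h)$ themselves are not stored.

\subsection{Queries on a Sparse Set}
If only a few vertices can be queried, we can afford to store paths explicitly.

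\begin{lemma}\label{lem:sparse}
Let $Y\subseteq V(G)$ and $L\ge1$. With $O(|Y|L^4\log n)$ additional words, the following query takes $O(1)$ time. Given $x,y\in Y$ by their indices in $Y$, decide whether $d(x,y)\le L$. If so, return pointers to two stored paths, from $x$ and from $y$ to a common vertex, that together form a shortest path from $x$ to $y$.
\end{lemma}
\begin{proof}
Let $b(v)=\lfloor\depth(v)/L\rfloor$. Consider a hierarchy node $h$, one of the two root paths $Q$ of $S(h)$, and an integer $b$. The \emph{window} $(h,Q,b)$ is the subpath of $Q$ with depths in $[(b-1)L,(b+2)L)$. It has at most $3L$ vertices, and we ignore it if it is empty. A vertex $y\in Y$ \emph{uses} the window if $h$ is an ancestor of its home and $|b-b(y)|\le1$. Each $y$ uses $O(\log n)$ windows.

For each window in use, we number the patterns of its users on it. There are $O(L^2)$ such patterns by Lemma~\ref{lem:patterns}. A table stores, for each pair of patterns, a vertex of the window that minimizes their sum. Each user $y$ stores a pointer to this table and the number of its own pattern. It also stores a shortest path to every vertex of the window within distance $L$ of $y$. This data is kept in arrays indexed by the depth of $h$, the choice of $Q$, the value $b-b(y)$, and the position in the window. The space is $O(L^4)$ words for each pair of a user and a window.

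If $|b(x)-b(y)|>1$, then $d(x,y)>L$. Otherwise let $h$ be the nearest common ancestor of the homes of $x$ and $y$. Both vertices use the at most two windows $(h,Q,b(x))$. In each of them the table gives a vertex $w$ that minimizes $d(x,w)+d(y,w)$. If the paths from $x$ and $y$ to $w$ are both stored, they form a walk from $x$ to $y$. We return the shortest walk found if it has length at most $L$. Otherwise we report that $d(x,y)>L$.

Suppose that $d(x,y)\le L$. By Lemma~\ref{lem:hubs} a shortest path meets $S(h)$, and it does so at a depth within $L$ of $\depth(x)$. So it meets one of the two windows. The minimizer $w$ for that window has $d(x,w)+d(y,w)=d(x,y)\le L$. Both paths to $w$ are therefore stored, and the answer is correct.
\end{proof}

\subsection{The Data Structure}
Let $L_0=\lceil\log^{1/3}n\rceil$ and $L_{j+1}=\lceil L_j^{1.01}\rceil$, and let $J$ be the first index with $L_J\ge n$. Then
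\begin{equation}\label{eq:levels}
J=O(\log\log n),\qquad\sum_{j=0}^J\log L_j=O(\log n),\qquad\log n\le L_j^3\quad\text{for all }j.
\end{equation}
Apply Lemma~\ref{lem:div} to $G$ with $r_j=L_j^{30}$. \emph{Level $j$} of our structure is built on the $r_j$-division and solves $L_j$-bounded selection. At level $J$ the only piece is the whole graph.

\paragraph{Names}
We cannot afford $\log n$ bits per vertex on every level. So the vertices of each piece at level $j$ get \emph{local names} of $O(\log L_j)$ bits. At level $J$ these are the names in $G$, which we call \emph{global}. Below level $J$, each piece points to its parent, and each of its vertices stores its local name in the parent. This takes $O(n\log L_j)$ bits at level $j$. In addition, each vertex $v$ of $G$ stores a piece $P_0(v)$ of level $0$ that contains it, and its local name there. Each vertex of each piece of level $0$ stores its global name.

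Let $P_j(v)$ be the ancestor of $P_0(v)$ at level $j$. By following parents, we can find $P_j(v)$ and the local name of $v$ in it, or turn a local name into a global one, in $O(J)$ time. At level $0$ both operations take $O(1)$ time.

\medskip
From now on we fix a level $j$ and write $L=L_j$ and $r=r_j$.

\paragraph{Extended pieces}
For each piece $P$ and each $x\in\partial P$, choose a shortest path in $G$ from $x$ to each of its $L$-hubs. Let $P^+$ be the subgraph of $G$ induced by the vertices of $P$ and of these paths. This is a version of the short paths closure of Drange et al.~\cite{Drange2016}. We claim that
\begin{equation}\label{eq:closure}
d_{P^+}(u,v)=d(u,v)\qquad\text{for all }u,v\in V(P)\text{ with }d(u,v)\le L.
\end{equation}
Take a shortest path from $u$ to $v$, and consider a maximal nontrivial subpath with no edge in $P$. Its ends lie in $\partial P$. By Lemma~\ref{lem:hubs} it contains a common $L$-hub of its ends. Replacing it by the two chosen paths to that hub does not increase the length. Doing so for every such subpath yields a walk in $P^+$, which proves~\eqref{eq:closure}.

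By Lemma~\ref{lem:hubs} and~\eqref{eq:levels}, $P^+$ has $O(\sqrt r\,L^2\log n)=O(L^{20})$ vertices outside $P$. We give them further local names and store their global names explicitly, in $O(L^{23})=O(r)$ bits per piece. No vertices are added when $r\ge n$. Thus $|P^+|=O(r)$, so $|P^+|\le L^{31}$, and the extended pieces of one level have total size $O(n)$.

\paragraph{Representatives}
Suppose that the level has more than one piece. In each piece $P$, group the vertices by their $L$-profile on $\partial P$, with distances measured in $G$. Choose one \emph{representative} from each group, and let $Y$ be the set of all representatives on the level. By Lemma~\ref{lem:profiles},
\[
|Y|=O\bigl((n/r)\cdot L^4\sqrt r\bigr)=O(n/L^{11}).
\]

The level consists of the following parts. If it has only one piece, we need just the first.
\begin{itemize}
\item For each piece $P$, a \emph{local structure} for $L$-bounded selection in $P^+$, which works with local names.
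\item For each piece, the list of its representatives with their indices in $Y$. For each vertex of the piece, the position of its representative in this list.
\item The structure of Lemma~\ref{lem:sparse} for $Y$ and $L$. Each stored path is an array of global names. With it we keep the positions of its first and last boundary vertex of this level, if it has any.
\item A static dictionary~\cite{FKS1984} that maps a piece $P$ and the global name of a vertex $z\in\partial P$ to the local name of $z$ in $P$, in $O(1)$ time.
\end{itemize}

For $j\ge1$ the local structures are those of Lemma~\ref{lem:small}. They take $O(n\log L)$ bits in total and have query time $O(L^{0.96})$.

For $j=0$ we obtain constant query time by tabulation. Define $L$-hubs within each component of $P^+$. The \emph{label} of a vertex of $P^+$ lists, in local names, a shortest path in $P^+$ to each of these hubs. By Lemma~\ref{lem:hubs} a label has $O(L_0^2\log^2L_0)$ bits, which is at most $\frac14\log n$ for large $n$. By the same lemma, the labels of $u$ and $v$ determine whether $d_{P^+}(u,v)\le L$. If so, they also determine a shortest path, namely the shortest concatenation of two listed paths at a common hub. A single table, indexed by two labels and a position $i\le L_0$, therefore holds the answers to all local queries. It has $O(\sqrt n\,L_0)$ entries. The labels and the table take $O(n)$ words.

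The second part takes $O(n\log L)$ bits. The third takes $O(|Y|L^4\log^2n)=O(n/L)$ bits by~\eqref{eq:levels}, and the fourth takes $O((n/\sqrt r)\log n)=O(n)$ bits. Level $0$ thus uses $O(n)$ words, and level $j\ge1$ uses $O(n\log L_j)$ bits. We pack short fields into words, so that each can still be read in constant time. By~\eqref{eq:levels}, all levels together take $O(n\log n)$ bits, which is $O(n)$ words.

\subsection{Queries}
We first describe an $L$-bounded query at level $j$. Let $P=P_j(u)$ and $P'=P_j(v)$. If $P=P'$, the local structure for $P^+$ gives the correct answer by~\eqref{eq:closure}, since distances in $P^+$ are never smaller than in $G$.

Suppose that $P\ne P'$. A vertex that is not a boundary vertex has all its edges in one piece. So every path from a vertex of $P$ to a vertex of $P'$ contains a boundary vertex. Its first boundary vertex lies in $\partial P$ and its last lies in $\partial P'$. In particular, for $x\in V(P)$ and $y\in V(P')$,
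\[
d(x,y)=\min_{z\in\partial P}\bigl(d(x,z)+d(z,y)\bigr).
\]
For fixed $y$, the value $\min\{d(x,y),L+1\}$ therefore depends only on the $L$-profile of $x$ on $\partial P$. The symmetric statement holds for $y$ and $\partial P'$. Let $\bar u$ be the representative of $u$ in $P$, and let $\bar v$ be the representative of $v$ in $P'$. Replacing one endpoint at a time gives
\[
\min\{d(u,v),L+1\}=\min\{d(\bar u,\bar v),L+1\}.
\]
So a single query to Lemma~\ref{lem:sparse} answers $\dist(u,v)$.

For $\select(u,v,i)$ we have $d(u,v)\le L$, and the same query returns a shortest path $\pi$ from $\bar u$ to $\bar v$ of length $d(u,v)$. From the stored positions we find in constant time the first boundary vertex $z\in\partial P$ and the last boundary vertex $z'\in\partial P'$ of $\pi$. Let $p\le p'$ be their positions on $\pi$. Equality of the profiles gives $d(u,z)=p$ and $d(z',v)=d(u,v)-p'$. Hence a shortest path from $u$ to $z$, followed by $\pi$ from $z$ to $z'$ and a shortest path from $z'$ to $v$, is a shortest path from $u$ to $v$. We distinguish three cases.
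\begin{enumerate}[(i)]
\item If $i<p$, return the result of $\select(u,z,i)$ in $P^+$.
\item If $p\le i\le p'$, return the vertex at position $i$ on $\pi$.
\item If $i>p'$, return the result of $\select(z',v,i-p')$ in $(P')^+$.
\end{enumerate}
Cases (i) and (iii) are correct by~\eqref{eq:closure}, and the dictionary supplies the local names of $z$ and $z'$.

A query at level $j$ makes at most one local query and $O(1)$ translations of names, and it does $O(1)$ other work. At level $0$ this takes $O(1)$ time. At level $j\ge1$ it takes $O(L_j^{0.96}+\log\log n)$ time, which is $O(L_j^{0.96})$ because $L_j\ge\log^{1/3}n$.

To answer an unbounded query, we run $\dist(u,v)$ at levels $0,1,2,\dots$ until some level $j$ returns a finite value. This happens at level $J$ at the latest. A $\select$ query is then run at level $j$. If $j=0$, which is the case whenever $\ell\le\log^{1/3}n$, the time is $O(1)$. Otherwise $\ell>L_{j-1}$. The costs of the levels grow at least geometrically, so the total time is
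\[
O(L_j^{0.96})=O(L_{j-1}^{1.01\cdot0.96})=O(\ell^{0.97}).
\]
Finally, all components can be computed in polynomial time directly from their definitions. This establishes Theorem~\ref{thm:select}.

\section{Applications}\label{sec:app}
We now derive the three parts of Theorem~\ref{thm:app}. Each uses only the structure of Theorem~\ref{thm:select}.

\subsection{Shortest Path Reporting}
Compute $\ell=\dist(u,v)$ and output $u$. If $\ell\ge1$, we list the remaining vertices recursively. For $\ell=1$ we output $v$. For $\ell\ge2$ we compute $w=\select(u,v,\lfloor\ell/2\rfloor)$ and recurse first on $(u,w)$ and then on $(w,v)$. The distances of these two pairs are known and add up to $\ell$. By induction, the output is a walk of length $\ell$ from $u$ to $v$, and hence a shortest path.

At depth $k\le\lceil\log\ell\rceil$ of the recursion there are at most $2^k$ calls, each on a pair at distance at most $\lceil\ell/2^k\rceil$. The time of each call depends only on the distance of its own pair. The total time is therefore
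\[
O\Biggl(\sum_{k=0}^{\lceil\log\ell\rceil}2^k\Bigl\lceil\frac{\ell}{2^k}\Bigr\rceil^{0.97}\Biggr)
=O\Biggl(\ell^{0.97}\sum_{k=0}^{\lceil\log\ell\rceil}2^{0.03k}\Biggr)=O(\ell).
\]
This gives Theorem~\ref{thm:app}(i). By subdividing edges, the same bounds hold for positive integer edge lengths bounded by a constant.

\subsection{Short Path Queries}
Run $\dist(u,v)$ at levels $0,1,2,\dots$, and stop at the first level $j$ that returns a finite value or has $L_j\ge k$. The value returned there decides whether $d(u,v)\le k$. If $j\ge1$, then $L_{j-1}<\min\{k,\ell\}$. So the time is $O(1+\min\{k,\ell\}^{0.97})$, as claimed in Theorem~\ref{thm:app}(ii).

\subsection{Map Graphs}
Build the structure of part (i) on the witness, which is planar and has $O(n)$ vertices. An edge of the map graph gives a path of length two in the witness. Conversely, every second vertex of a path in the witness between two vertices of the map graph forms a path in the map graph. Distances in the witness are thus exactly twice those in the map graph. We compute a shortest path in the witness and output every second vertex. This takes $O(1+\ell)$ time and gives Theorem~\ref{thm:app}(iii).

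\end{document}
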